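\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\def\bbR{\mathbb{R}}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\ball{B^n_2}
\def\sphere{S^{n-1}}
\def\vrad{\mathrm{vrad}}
\def\hV{\widehat{V}_{\phi}}
\def\hG{\widehat{G}^{orlicz}_{\phi}}
\def\nG{G^{orlicz}_{\phi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{A short proof of the continuity of the\\ Orlicz geominimal surface areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhu, Hong and Ye proved that the homogeneous Orlicz geominimal surface areas are
continuous in the Hausdorff distance, by constructing the Orlicz-Petty bodies and
bounding them uniformly. We give a short proof which uses neither these bodies nor
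any property of polar volume. It rests on one observation: when $K_i\to K$, the ratio
of Orlicz mixed volumes $\hV(K_i,L)/\hV(K,L)$ tends to $1$ uniformly in $L$. The
existence and continuity of the Orlicz-Petty bodies, and the continuity of the
nonhomogeneous Orlicz geominimal surface areas, are obtained by the same method.
\end{abstract}

\section{Introduction}

The Orlicz-Brunn-Minkowski theory, which grew out of the work of Lutwak, Yang and
Zhang \cite{LYZa, LYZb} and of Gardner, Hug and Weil \cite{GHW} among others, replaces
the power $t^p$ of the $L_p$ theory by a general function $\phi$. The geominimal
surface area is one of the affine invariants that have been carried over to this
setting. It was defined by Petty \cite{Petty} for $p=1$, by Lutwak \cite{Lu} for
$p>1$ and by Ye \cite{YeA} for $-n\neq p<1$. Nonhomogeneous Orlicz versions appear in
\cite{YeB, YJL}. The homogeneous version, due to Zhu, Hong and Ye \cite{ZHY}, is
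\begin{equation}\label{def-G}
\hG(K)=\inf\big\{\hV(K,L):\ L\in\cK_0\ \ \mathrm{and}\ \ |L^\circ|=\omega_n\big\}.
\end{equation}
Here $\cK_0$ is the class of convex bodies having the origin as an interior point,
and $\hV$ is the homogeneous Orlicz mixed volume (see Section \ref{sec-background}).
The bodies attaining the infimum are the Orlicz-Petty bodies of $K$. The main result of
\cite{ZHY}, Theorem 4.1 there, reads: {\em for $\phi\in\widehat{\Phi}_1$, the
functional $\hG$ is continuous on $\cK_0$ in the Hausdorff distance; in particular, so
is the $L_p$ geominimal surface area for every $p>0$.}

The difficulty is that the bodies $L$ in (\ref{def-G}) do not form a compact family.
Following Petty and Lutwak, the proof in \cite{ZHY} deals with this by controlling the
minimizers. It shows that Orlicz-Petty bodies exist, that they stay bounded along a
convergent sequence $K_i$, and, by a lemma of Lutwak on polar volumes, that their
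limits do not degenerate. This gives lower semicontinuity, and upper semicontinuity is
proved separately. The later extensions to general measures and general dual volumes
\cite{LuoYeZhu, XYZ} also construct minimizers, and rely on Lutwak's lemma or a
substitute for it.

In Section \ref{sec-main} we compare $\hV(K_i,L)$ with $\hV(K,L)$ for all $L$ at once.
Their ratio is unchanged when $L$ is dilated, so the constraint $|L^\circ|=\omega_n$ can
be ignored and $L$ can be scaled to have outer radius one. Once degenerate sets are
admitted, these $L$ form a compact space, on which $\hV$ is still positive and
continuous. Hence the ratio tends to $1$ uniformly, and the theorem follows by taking
infima. No minimizer is needed, and degeneration does not have to be excluded.

Some ingredients are known. Our only lemma extends both the continuity of $\hV$ on
$\cK_0\times\cK_0$ and the treatment of segments in \cite[Proposition 4.1 and Lemma
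4.3]{ZHY}; for segments and convex $\phi$, compare the continuity of the Orlicz
projection body \cite{LYZa}. We prove the lemma directly. Passing a limit through a
minimum over a compact set is the standard argument behind Berge's maximum theorem
\cite{Berge}, and is applied to ellipsoids in \cite{ZouXiong}. For $\phi(t)=t$, the
uniform comparison is immediate from the monotonicity and homogeneity of mixed volumes.
What we add is that it holds for every increasing $\phi$ as in Section
\ref{sec-background}, and that it makes the analysis of minimizers unnecessary.

The proof of the main theorem is complete at the end of Section \ref{sec-main}. Sections
\ref{sec-petty} and \ref{sec-nonhom} show that the method also recovers the results of
\cite{ZHY} on the existence and continuity of the homogeneous Orlicz-Petty bodies, and
on the continuity of the nonhomogeneous Orlicz geominimal surface areas.

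\section{Background and Notation}\label{sec-background}

We work in $\bbR^n$, $n\geq 2$, with unit ball $\ball$, unit sphere $\sphere$ and
spherical measure $\sigma$. Volume is written $|\cdot|$, and $\omega_n=|\ball|$. A
nonempty compact convex set $L$ has support function
$h_L(u)=\max_{x\in L}\langle x,u\rangle$. Convergence in the Hausdorff distance means
uniform convergence of support functions on $\sphere$. For $K\in\cK_0$ one has
$\min_{\sphere}h_K>0$; the polar body of $K$ is $K^\circ$ and its surface area measure is
$S_K$.

Let $\cC$ be the class of compact convex sets that contain the origin and at least one
other point. These sets may have empty interior. For $L\in \cC$ put
$R_L=\max_{\sphere}h_L>0$, and let
$$\cC_1=\{L\in\cC:\ R_L=1\}.$$
Every member of $\cC$ is a dilate of a member of $\cC_1$. We need three classical facts,
for which see \cite[Sections 1.8, 4.2 and 8.2]{Sch}.

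\begin{itemize}
\item[(A)] The nonempty compact convex subsets of $\ball$ form a compact space (the
Blaschke selection theorem). Hence $\cC_1$, which is defined by the closed conditions
$h_L\geq0$ and $\max h_L=1$, is compact.

\item[(B)] If $K_i\to K$ in $\cK_0$, then $|K_i|\to|K|$ and $S_{K_i}\to S_K$ weakly. As
the total masses are then bounded, $\int f_i\,dS_{K_i}\to\int f\,dS_K$ whenever the
continuous functions $f_i$ converge to $f$ uniformly on $\sphere$.

\item[(C)] For $K\in\cK_0$, every open hemisphere has positive $S_K$-measure.
\end{itemize}

Let $\cI$ be the class of continuous, strictly increasing functions
$\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$, $\phi(1)=1$ and $\phi(t)\to\infty$ as
$t\to\infty$. The class $\widehat{\Phi}_1$ of \cite{ZHY} consists of those $\phi\in\cI$
for which $\phi(t^{-1/n})$ is strictly convex. We shall not use this extra condition
(it is likewise absent from \cite{LuoYeZhu}).

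\begin{definition}
For $\phi\in\cI$, $K\in\cK_0$, $L\in\cC$ and $\lambda>0$, let
$$I(K,L,\lambda)=\frac{1}{n|K|}\int_{\sphere}
\phi\bigg(\frac{n|K|\,h_L(u)}{\lambda\,h_K(u)}\bigg)h_K(u)\,dS_K(u),$$
and
$$\hV(K,L)=\inf\{\lambda>0:\ I(K,L,\lambda)\leq1\}.$$
The homogeneous Orlicz geominimal surface area $\hG(K)$ is given by (\ref{def-G}).
\end{definition}

For $L\in\cK_0$ this is the mixed volume of \cite[Definition 3.1]{ZHY}, a rescaling of a
quantity in \cite{GHW}. For $p>0$, the $L_p$ geominimal surface area \cite{Lu, YeA} is
$$\tilde{G}_p(K)=\inf_{L\in\cK_0}\Big\{n\,V_p(K,L^\circ)^{\frac{n}{n+p}}\,
|L|^{\frac{p}{n+p}}\Big\},\ \ \ \mathrm{where}\ \ \
V_p(K,L)=\frac1n\int_{\sphere}h_L^p\,h_K^{1-p}\,dS_K.$$
The expression in braces is invariant under dilations of $L$, so one may assume
$|L|=\omega_n$. For $\phi(t)=t^p$, solving $I=1$ gives
$nV_p(K,L)=(n|K|)^{1-p}\,\hV(K,L)^p$. Since $L^{\circ\circ}=L$, it follows that
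\begin{equation}\label{Lp}
\tilde{G}_p(K)^{n+p}=(n\omega_n)^p\,(n|K|)^{n(1-p)}\,\hG(K)^{np}
\ \ \ \ \mathrm{for}\ \ \phi(t)=t^p.
\end{equation}

\section{The continuity of the homogeneous Orlicz geominimal surface areas}
\label{sec-main}

We first check that $\hV(K,L)$ behaves well even when $L$ is degenerate.

\begin{lemma}\label{lem}
For $\phi\in\cI$, the function $\hV$ is finite, positive and continuous on
$\cK_0\times\cC$, and $\hV(K,tL)=t\,\hV(K,L)$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $(K_i,L_i,\lambda_i)\to(K,L,\lambda)$ in $\cK_0\times\cC\times(0,\infty)$. As
$\min h_K>0$, the arguments of $\phi$ in $I(K_i,L_i,\lambda_i)$ converge uniformly. They
stay in a compact subinterval of $[0,\infty)$, where $\phi$ is uniformly continuous. So
the integrands converge uniformly, and $I$ is continuous by (B).

Fix $K$ and $L$, and take $x\in L\setminus\{0\}$. Then $h_L(u)\geq\langle x,u\rangle>0$
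on an open hemisphere, so the set $\{h_L>0\}$ has positive $S_K$-measure by (C). On this
set the integrand decreases strictly from $\infty$ to $0$ as $\lambda$ runs through
$(0,\infty)$, and elsewhere it vanishes. By monotone and dominated convergence,
$I(K,L,\cdot)$ also decreases strictly from $\infty$ to $0$. Thus $\hV(K,L)$ is the
unique $\lambda\in(0,\infty)$ with $I(K,L,\lambda)=1$, and for every $\lambda>0$,
$$\{\hV<\lambda\}=\{I(\cdot,\cdot,\lambda)<1\}\ \ \ \mathrm{and}\ \ \
\{\hV>\lambda\}=\{I(\cdot,\cdot,\lambda)>1\}.$$
These subsets of $\cK_0\times\cC$ are open, so $\hV$ is continuous. The homogeneity
follows from $I(K,tL,t\lambda)=I(K,L,\lambda)$.
\end{proof}

The main theorem is now a matter of uniform continuity.

\begin{theorem}\label{main}
For $\phi\in\cI$, and hence for $\phi\in\widehat{\Phi}_1$, the functional $\hG$ is
continuous on $\cK_0$ in the Hausdorff distance. In particular, $\tilde{G}_p$ is
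continuous on $\cK_0$ for every $p>0$.
\end{theorem}

\begin{proof}
Let $K_i\to K$ in $\cK_0$. By Lemma \ref{lem} and (A), $\log\hV$ is continuous on the
compact set $\{K,K_1,K_2,\dots\}\times\cC_1$, hence uniformly continuous there.
Therefore
$$\varepsilon_i=\max_{L\in\cC_1}\big|\log\hV(K_i,L)-\log\hV(K,L)\big|\to0.$$
The difference of the logarithms does not change when $L$ is dilated, so
\begin{equation}\label{comparison}
e^{-\varepsilon_i}\,\hV(K,L)\leq\hV(K_i,L)\leq e^{\varepsilon_i}\,\hV(K,L)
\ \ \ \ \mathrm{for\ all}\ \ L\in\cC.
\end{equation}
Taking the infimum over $L\in\cK_0$ with $|L^\circ|=\omega_n$ gives
$$e^{-\varepsilon_i}\,\hG(K)\leq\hG(K_i)\leq e^{\varepsilon_i}\,\hG(K).$$
As $\hG(K)\leq\hV(K,\ball)<\infty$, we conclude that $\hG(K_i)\to\hG(K)$. The statement
on $\tilde{G}_p$ follows from (\ref{Lp}) and the continuity of volume.
\end{proof}

\noindent{\bf Remark.} Inequality (\ref{comparison}) shows that
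$K\mapsto\inf_{L\in\mathcal{A}}\hV(K,L)$ is continuous for {\em every} nonempty family
$\mathcal{A}\subset\cC$, whether or not the infimum is attained. For $\phi\in\cI$, this
covers the variant in \cite[Section 6]{ZHY}, where $L$ is origin-symmetric, as well as
any other normalization of $L$ that does not involve $K$.

\section{The Orlicz-Petty bodies}\label{sec-petty}

We now reverse the usual order, and obtain the minimizers after the continuity theorem.
Throughout, $\phi\in\cI$. An {\em Orlicz-Petty body} of $K\in\cK_0$ is a body $M\in\cK_0$
with $|M^\circ|=\omega_n$ and $\hV(K,M)=\hG(K)$. For $L\in\cC$, let
$$w(L)=\bigg(\frac{1}{n\omega_n}\int_{\sphere}h_L^{-n}\,d\sigma\bigg)^{1/n}\in(0,\infty].$$
Then $w(tL)=w(L)/t$, and $w(L)^n=|L^\circ|/\omega_n$ for $L\in\cK_0$. The function $w$ is
continuous on $\cK_0$, and lower semicontinuous on $\cC$ by Fatou's lemma. If
$L\in\cC\setminus\cK_0$, then $h_L(v)=0$ for some $v\in\sphere$. Hence
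$h_L(u)\leq R_L\|u-v\|$, and $w(L)=\infty$ because $\|u-v\|^{-n}$ is not integrable on
$\sphere$. These remarks take the place of Lutwak's lemma \cite[Lemma 3.2]{Lu}.

\begin{proposition}\label{prop}
Let $K_i\to K$ in $\cK_0$, and let $M_i\in\cK_0$ satisfy $|M_i^\circ|=\omega_n$ and
$\hV(K_i,M_i)\to\hG(K)$. Then a subsequence of $\{M_i\}_{i\geq1}$ converges to an
Orlicz-Petty body of $K$.
\end{proposition}

\begin{proof}
Write $M_i=R_iN_i$ with $N_i\in\cC_1$, so that $w(N_i)=R_i$. By (A), we may assume
$N_i\to N\in\cC_1$. Lemma \ref{lem} gives
$$R_i=\frac{\hV(K_i,M_i)}{\hV(K_i,N_i)}\ \to\ R:=\frac{\hG(K)}{\hV(K,N)}<\infty.$$
By lower semicontinuity, $0<w(N)\leq R$. Thus $N\in\cK_0$ and $R>0$, and $M_i$ converges
to $M=RN\in\cK_0$. This body satisfies $\hV(K,M)=\hG(K)$ and $w(M)=\lim w(M_i)=1$.
\end{proof}

\begin{corollary}
Every $K\in\cK_0$ has an Orlicz-Petty body. If $\phi$ is also convex, this body is
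unique and depends continuously on $K$.
\end{corollary}

\begin{proof}
For existence, apply Proposition \ref{prop} to $K_i=K$ and a minimizing sequence in
(\ref{def-G}).

For uniqueness we repeat the midpoint argument of \cite[Proposition 4.3]{ZHY}. Suppose
that $\phi$ is convex and that $M_1\neq M_2$ are Orlicz-Petty bodies of $K$. Put
$M=(M_1+M_2)/2$ and $\lambda=\hG(K)>0$. Convexity of $\phi$ gives $I(K,M,\lambda)\leq1$,
that is, $\hV(K,M)\leq\lambda$. Strict convexity of $t^{-n}$ gives $w(M)<1$. Then
$w(M)M$ is admissible in (\ref{def-G}) and $\hV(K,w(M)M)<\lambda$, a contradiction.

Finally, let $K_i\to K$ and let $M_i$ be the Orlicz-Petty body of $K_i$. By Theorem
\ref{main}, Proposition \ref{prop} applies to every subsequence of $\{M_i\}_{i\geq1}$.
By uniqueness, the whole sequence converges to the Orlicz-Petty body of $K$.
\end{proof}

\section{The nonhomogeneous Orlicz geominimal surface areas}\label{sec-nonhom}

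For $\phi\in\cI$, $K\in\cK_0$ and $L\in\cC$, let
$$V_\phi(K,L)=\frac1n\int_{\sphere}\phi\bigg(\frac{h_L(u)}{h_K(u)}\bigg)h_K(u)\,dS_K(u).$$
The nonhomogeneous Orlicz geominimal surface area \cite{YeB, YJL} is
$$\nG(K)=\inf\big\{nV_\phi(K,L):\ L\in\cK_0\ \ \mathrm{and}\ \ |L^\circ|=\omega_n\big\}.$$
The following result is \cite[Theorem 5.2]{ZHY} when $\phi\in\widehat{\Phi}_1$. Although
$V_\phi$ is not homogeneous, each of its sublevel sets is described by a homogeneous
function, to which the argument of Section \ref{sec-main} applies.

\begin{theorem}
For $\phi\in\cI$, the functional $\nG$ is continuous on $\cK_0$ in the Hausdorff
distance.
\end{theorem}

\begin{proof}
By the proof of Lemma \ref{lem}, the function
$nV_\phi(K,L/\lambda)=n|K|\cdot I(K,L,n|K|\lambda)$ is continuous in $(K,L,\lambda)$ and
decreases strictly from $\infty$ to $0$ in $\lambda$. For $s>0$, let $\lambda_s(K,L)$ be
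the value of $\lambda$ at which it equals $s$. As in that proof, $\lambda_s$ is positive
and continuous on $\cK_0\times\cC$, and homogeneous of degree one in $L$. Moreover,
\begin{equation}\label{level}
nV_\phi(K,L)\leq s\ \ \Longleftrightarrow\ \ \lambda_s(K,L)\leq1.
\end{equation}

Let $K_i\to K$ in $\cK_0$ and fix $0<s<t$. The continuous function
$\lambda_s(K,\cdot)-\lambda_t(K,\cdot)$ is positive, so it has a positive minimum on
$\cC_1$. As in Theorem \ref{main}, $\lambda_s(K_i,\cdot)\to\lambda_s(K,\cdot)$ and
$\lambda_t(K_i,\cdot)\to\lambda_t(K,\cdot)$ uniformly on $\cC_1$. Hence, for all large $i$,
$$\lambda_t(K_i,L)\leq\lambda_s(K,L)\ \ \ \mathrm{and}\ \ \
\lambda_t(K,L)\leq\lambda_s(K_i,L)$$
for all $L\in\cC_1$, and by homogeneity for all $L\in\cC$. For these $i$, (\ref{level})
shows that if one of $\nG(K)$ and $\nG(K_i)$ is less than $s$, then the other is at most
$t$. Choosing $\nG(K)<s<t$ and letting $t\downarrow\nG(K)$ gives
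$\limsup_i\nG(K_i)\leq\nG(K)$. Choosing $0<s<t<\nG(K)$ and letting $s\uparrow\nG(K)$
gives $\liminf_i\nG(K_i)\geq\nG(K)$; this last inequality is trivial if $\nG(K)=0$.
\end{proof}

\end{document}
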